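# Faà di Bruno formulae for Green functions in right-linear bialgebras, and their classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Faà di Bruno formula for the Green function of $P$-trees to right-linear bialgebras, where it holds if and only if its bilinear part holds, and we prove a converse. When all the Green functions can be inserted into each other, every Faà di Bruno formula either has an invariant charge or is cyclic, whatever the grading and the number of colours. Without that hypothesis, we give a necessary and sufficient local test for a formula to exist in some grading, and we determine exactly when its left-hand factors must be monomials.

**Contents.** Introduction. 1. The formula for $P$-trees revisited. 2. Right-linear bialgebras. 3. Systems and trees. 4. A local test for closed systems. 5. The classification of Faà di Bruno formulae. 6. Examples.

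## Introduction

The subject of this paper is the comultiplication of Green functions in combinatorial bialgebras. Bialgebras built from trees, from operads and from Feynman graphs are all known to carry formulae of Faà di Bruno type, each with its own proof and its own exponents. We look for the exact condition under which such a formula holds, and for the shapes it can take.

We set out from the theorem of Gálvez-Carrillo, Kock and Tonks [10, Theorems 7.3 and 7.8]. For a polynomial endofunctor $P$, the Green functions of $P$-trees, one for each root colour $v$, satisfy
$$\Delta(G_v)=\sum_n G^n\otimes g_{n,v},\tag{1}$$
where $g_{n,v}$ collects the trees with leaf profile $n$. Kock and Weber [11] extended (1) to operads. Both proofs assemble a composite from a lower part and one piece for each of its inputs, so the exponents are natural numbers. This leaves out van Suijlekom's formula for Feynman graphs [14], in which line insertions produce negative exponents and square roots. Relating his formula to (1) is left open at the end of [10].

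A second line of work asks when the solution of a system of combinatorial Dyson–Schwinger equations generates a Hopf subalgebra. Bergbauer and Kreimer [1] gave a sufficient condition. Foissy classified single equations [6, 8], and finite $\mathbb N$-graded systems in which every equation has an operator of degree one [7, 8]. For multigradings he constructed families of solutions, called fundamental and cyclic, and stated a conjecture on the smallest possible rank of the grading [9].

We consider all formulae of the form
$$\Delta(X_v)=X_v\otimes1+\sum_m\Phi_{v,m}(X)\otimes X_{v,m}.\tag{2}$$
Here $X_v$ is a Green function without its constant term, $X_{v,m}$ is its part of degree $m$, and the *left factors* $\Phi_{v,m}$ are arbitrary power series. The degrees lie in any abelian group, the set of colours may be infinite, and the bialgebra need only have a comultiplication that is linear on the right.

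Our main theorem (5.2) says that (2) holds if and only if its bilinear part holds, and it determines the left factors when the Green functions are *irreducible*, meaning that each can be inserted, directly or indirectly, into each. There are then affine forms $\ell_J$ in disjoint sets of variables such that either
$$\Phi_{v,m}=\ell_v\,Q^m\tag{3}$$
or every $\Phi_{v,m}$ is $1$ or some $\ell_J$, according to an explicit cyclic rule. In (3), $\ell_v$ is the form attached to $v$, and the *invariant charge* $m\mapsto Q^m$ is a homomorphism whose values are products of powers of the $\ell_J$, with exponentials allowed as limits.

Formula (1), its extension to symmetric operads, and van Suijlekom's formula are all instances of (3). Conversely, an irreducible formula with polynomial left factors reduces to (1) by an affine change of variables (5.3). We also obtain a precise form of Foissy's conjecture (6.4).

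One would like the left factors to be monomials with no hypothesis at all. This is false, and Theorem 5.5 identifies exactly the dependence relations for which it is true. For arbitrary dependence relations, Theorem 4.3 characterises by three local conditions the families of series that occur as left factors.

The method is an exchange argument. Two trees with the same nodes must have proportional elementary differentials. Moving one branch, or inserting two trees into each other in both orders, therefore makes certain logarithmic derivatives proportional, and these relations can be integrated.

The reduction to the bilinear part follows a known principle: a right-sided Hopf algebra is determined by its pre-Lie product [12, 13]. For trees, compare [8, Proposition 6 and the remark after it]. That the two types of system do give formulae in Hopf algebras of trees is essentially in [1, 8, 9]. What is new is that there are no others, together with the results on reducible systems.

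We work with commutative algebras and numerical coefficients, so we do not extend the groupoid equivalences of [10, 11] or the noncommutative formula of [11]. For reducible systems we decide whether some grading admits a formula, but we do not list all the gradings that do. Subalgebras whose left factors are not series in the total Green functions, as in [5], are not treated.

**Outline of the paper.** Section 1 is motivational, and introduces the monomials that will appear as left factors. In Section 2 we reduce (2) to its bilinear part and extend (1) to arbitrary exponents. Section 3 translates the problem into a statement about trees. The local test is proved in Section 4, and the classification in Section 5. Section 6 treats $P$-trees, operads and Feynman graphs.

## 1. The formula for $P$-trees revisited

Throughout, $K$ is a field of characteristic zero. A power series ring, in any set of variables, consists of all formal linear combinations of monomials. It is a domain, and its units are the series with nonzero constant term. We write $\phi\sim\psi$ when $\phi$ is a nonzero scalar multiple of $\psi$, and we put $\theta_u\phi=\partial_u\phi/\phi$. Standard basis vectors are written $\mathbf e_u$.

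**1.1 Leaves, nodes and lines.** Put $X_v=G_v-1$, and grade $P$-trees by leaf profile minus root colour. Then (1) takes the form (2), with $\Phi_{v,m}=(1+x)^{m+\mathbf e_v}$. For combinatorial trees graded by the number of nodes, the series $X=\sum T/|\operatorname{Aut}T|$ satisfies (2) with $\Phi_m=\exp(mx)$, cf. [6]. In a Feynman graph, each line contributes $(1-x)^{-1}$.

These cases differ in what an insertion does to the place where it is made. A leaf is used up, a node remains available, and a line is cut in two. If $\kappa=1,0,-1$ is the number of places lost, then $n$ places contribute $(1+\kappa x)^{n/\kappa}$, read as $\exp(nx)$ when $\kappa=0$. We need these functions for all $\kappa$ and in many variables. They occur in this role in Foissy's work [7, 9].

**1.2 Charts and monomials.** A *chart* on a set of colours consists of a partition into blocks $J$, a scalar $\kappa_J$ for each block, and a nonzero scalar $\tau_u$ for each colour. Put
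$$z_J=\sum_{u\in J}\tau_ux_u,\qquad \ell_J=1+\kappa_Jz_J,\qquad \lambda_J=\kappa_J^{-1}\log\ell_J,$$
with $\lambda_J=z_J$ if $\kappa_J=0$. We write $[u]$ for the block of $u$, and $\ell_u$ for $\ell_{[u]}$. The *monomials* of the chart are the series
$$E^n=\exp\sum_Jn_J\lambda_J,\qquad n_J\in K.$$
They form a group, which contains $\ell_J=E^{\kappa_J\mathbf e_J}$, and they satisfy
$$\partial_uE^n=\tau_un_{[u]}\,E^n/\ell_u.\tag{4}$$

## 2. Right-linear bialgebras

**2.1 The setting.** Let $\mathcal T$ be a set with a degree map $T\mapsto|T|$ to an abelian group $M$, and let $\mathcal B=K[[\delta_T]]_{T\in\mathcal T}$. The *order* of a monomial is its number of factors.

We call $\mathcal B$ a *right-linear bialgebra* when it carries a coassociative, degree-preserving algebra homomorphism $\Delta:\mathcal B\to\mathcal B\mathbin{\hat\otimes}\mathcal B$ with the following properties:

- the counit $\varepsilon$ is the constant term;
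- $\Delta$ is continuous, that is, it commutes with infinite sums, so a given monomial occurs in only finitely many $\Delta(\delta_T)$;
- $\Delta(\delta_T)-\delta_T\otimes1$ is linear in the right-hand variables.

Let $L$ be the vector space with basis $\mathcal T$, and let $\langle Z,T\rangle$ be the coefficient of $\delta_T$ in $Z$. Define $T\triangleright S\in L$ by letting $\langle\delta_R,T\triangleright S\rangle$ be the coefficient of $\delta_T\otimes\delta_S$ in $\Delta(\delta_R)$. It is homogeneous of degree $|T|+|S|$.

**2.2 Green functions.** Fix a set $I$ of colours, a colouring $r:\mathcal T\to I$ and weights $w:\mathcal T\to K$. The *Green functions* are the series
$$X_v=\sum_{r(T)=v}w(T)\,\delta_T,$$
which we assume nonzero. Let $A$ be the set of pairs $(v,m)$ for which the degree-$m$ part $X_{v,m}$ is nonzero.

A *Faà di Bruno formula* is an identity (2), for every $v$, with $\Phi_{v,m}\in K[[x_u]]_{u\in I}$ for $(v,m)\in A$. The $X_u$ involve disjoint sets of variables, so the substitution $x_u\mapsto X_u$ is well defined and injective. Thus the left factors are unique, and the counit shows that $\Phi_{v,m}(0)=1$.

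The *first-order condition* asks for scalars $a_u(v,m)$ such that
$$\langle X_v,T\triangleright S\rangle=a_{r(T)}(v,|S|)\;w(T)\,\langle X_v,S\rangle\qquad\text{for all }v,T,S.\tag{5}$$

**2.3 Theorem.** *The Green functions satisfy a Faà di Bruno formula if and only if they satisfy the first-order condition. In that case, for $(u,m),(v,m')\in A$,*
$$\Phi_{u,m}\,\partial_u\Phi_{v,m'}=a_u(v,m')\,\Phi_{v,m+m'},\tag{6}$$
*where $(v,m+m')\in A$ if the scalar is nonzero. These equations and the constant terms determine the left factors.*

*Proof.* The bilinear part of (2) is (5), with $a_u(v,m)=\partial_u\Phi_{v,m}(0)$.

Conversely, assume (5). For $b\in L$, the operator $D_b=(\langle-,b\rangle\otimes\mathrm{id})\Delta$ is a continuous derivation of $\mathcal B$. By right-linearity it is the sum of the directional derivative $\partial_b$ and an operator preserving order. Coassociativity gives $\Delta D_b=(D_b\otimes\mathrm{id})\Delta$, and (5) gives
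$$D_bX_v=\langle X_v,b\rangle+\sum_{u,m}\langle X_u,b\rangle\,a_u(v,m)\,X_{v,m}.\tag{7}$$
Fix $v$ and write $\Delta(X_v)=X_v\otimes1+\sum_S\Psi_S\otimes\delta_S$.

We first show that each $\Psi_S$ is a series in the $X_u$. Let $L_0\subset L$ be the common kernel of the functionals $\langle X_u,-\rangle$. For $b\in L_0$, equation (7) shows that $D_b$ kills every $X_u$, and hence $D_b\Psi_S=0$. The part of lowest order of $\Psi_S$ is therefore killed by all $\partial_b$ with $b\in L_0$. As a symmetric multilinear form on $L$ it descends to $L/L_0\cong\bigoplus_uK$, so it is a form in the $X_u$. Subtract this form, which is also killed by these $D_b$, and repeat.

Next, let $V$ be the space of series $c+\sum_mc_mX_{v,m}$. Taking homogeneous parts in (7), for homogeneous $b$, shows that every $D_b$ preserves $V$. Hence
$$(\varepsilon D_{b_1}\cdots D_{b_p}\otimes\mathrm{id})\Delta(X_v)=D_{b_1}\cdots D_{b_p}X_v\in V.$$
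So if $\sum c_SS\in L$ annihilates every $X_{v,m}$, then $\sum c_S\Psi_S$ is killed by all the functionals $\varepsilon D_{b_1}\cdots D_{b_p}$. It follows that $\sum c_S\Psi_S=0$, since on a series of lowest order $p$ such a functional agrees with $\varepsilon\partial_{b_1}\cdots\partial_{b_p}$. Thus $\Psi_S=0$ when $\langle X_v,S\rangle=0$, and otherwise $\Psi_S/w(S)$ depends only on $|S|$. This proves (2).

For (6), use the derivations $D'_b=(\mathrm{id}\otimes\langle-,b\rangle)\Delta$. Coassociativity and right-linearity give $D'_TD'_SX_v=D'_{T\triangleright S}X_v$, while (2) gives $D'_SX_v=\langle X_v,S\rangle\Phi_{v,|S|}(X)$. Take $T$ and $S$ of nonzero weight, with colours $u,v$ and degrees $m,m'$. The chain rule and (5) then give (6).

Finally, if all the left factors are known up to order $p$, then (6) gives all their first derivatives up to order $p$. This proves uniqueness. ∎

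We can now extend (1) to arbitrary exponents.

**2.4 Theorem.** *Fix a chart on $I$ and exponent vectors $n(v,m)$ for $(v,m)\in A$. Suppose that (5) holds with $a_u(v,m)=\tau_un_{[u]}(v,m)$, and that*
$$n(v,m+m')=n(v,m')+n(u,m)-\kappa_{[u]}\mathbf e_{[u]}$$
*whenever $(u,m),(v,m')\in A$ and $n_{[u]}(v,m')\neq0$. Then*
$$\Delta(X_v)=X_v\otimes1+\sum_mE^{n(v,m)}(X)\otimes X_{v,m}.$$

*Proof.* By (4) these monomials satisfy (6), so Theorem 2.3 applies. ∎

## 3. Systems and trees

**3.1 Systems.** A *system* is a set of generators $\alpha$, each with a colour $r(\alpha)\in I$, a degree $|\alpha|\in M$, and a series $f_\alpha\in K[[x_u]]_{u\in I}$ with constant term $1$. Every colour is required to have a generator. A *factor* is a nonzero derivative $\partial^kf_\alpha$, possibly with $k=0$, and its colour is $r(\alpha)$.

Write $v\to u$ if some $f_\alpha$ of colour $v$ depends on $x_u$, and $v\leadsto u$ if there is a path of positive length from $v$ to $u$. The system is *irreducible* if $v\leadsto u$ for all $u,v$.

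**3.2 Trees.** From here until Section 6, a tree is a combinatorial rooted tree with nodes decorated by generators. Its degree is the sum of the degrees of its nodes. The *branch* at a node consists of that node and its descendants, and a *leaf* is a node without children.

To a node $\alpha$ whose children have colours $u_1,\dots,u_p$ we attach $\partial_{u_1}\cdots\partial_{u_p}f_\alpha$. The product $F_T$ of these series over the nodes is Butcher's elementary differential [2]. We call $T$ *live* if $F_T\neq0$. We shall use three elementary facts.

- **(T1)** A live tree stays live when a proper branch is deleted. It also stays live when a branch is replaced by a live tree with the same root colour, and the factors outside the branch are then unchanged.
- **(T2)** Let $S$ and $T$ be live, with $T$ of root colour $u$. Grafting $T$ at a node of $S$ with factor $\phi$ gives a tree with elementary differential $F_SF_T\,\theta_u\phi$.
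- **(T3)** If $v=v'$ or $v\leadsto v'$, then every factor of colour $v'$ occurs in a live tree with root colour $v$. An undifferentiated $f_\alpha$ can be made to occur at a leaf.

For (T3), take a chain of nodes along the path, ending in the required generator, and give that generator leaves as children according to $k$.

A system is *closed* if, for each root colour and degree, the series $F_T$ are all scalar multiples of a single unit.

**3.3 Lemma.** *The left factors of a Faà di Bruno formula form a closed system, with generators indexed by $A$.*

*Proof.* Put $W_{v,m}=K\Phi_{v,m}$ for $(v,m)\in A$, and $W_{v,m}=0$ otherwise. We claim that, for $\Psi\in W_{v,m}$ and $\Psi_j\in W_{u_j,m_j}$,
$$\Psi_1\cdots\Psi_p\,\partial_{u_1}\cdots\partial_{u_p}\Psi\in W_{v,m+m_1+\dots+m_p}.$$
Argue by induction on $p$. Apply $\Psi_1\partial_{u_1}$ to the expression formed from $\Psi_2,\dots,\Psi_p$. By (6) the result lies in the required space. It is the sum of the displayed expression and of terms in which one $\Psi_j$ is replaced by $\Psi_1\partial_{u_1}\Psi_j\in W_{u_j,m_1+m_j}$. Those terms are covered by the induction hypothesis, and the claim follows.

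Induction on trees now gives $F_T\in W_{v,|T|}$ for $T$ of root colour $v$. ∎

**3.4 Dyson–Schwinger equations.** The completed Connes–Kreimer Hopf algebra of decorated trees [3] is right-linear. Its grafting operators satisfy $\Delta B_\alpha=B_\alpha\otimes1+(\mathrm{id}\otimes B_\alpha)\Delta$. By Taylor expansion, the equations
$$X_v=\sum_{r(\alpha)=v}B_\alpha\big(f_\alpha(X)\big)$$
have as their solution the Green functions with weights $w(T)=F_T(0)/|\operatorname{Aut}T|$.

**3.5 Proposition.** *The following are equivalent:*

(a) *the system is closed;*

(b) *the solution satisfies a Faà di Bruno formula;*

(c) *the $X_{v,m}$ generate, topologically, a sub-bialgebra.*

*In that case $\Phi_{r(\alpha),|\alpha|}=f_\alpha$.*

*Proof.* Consider the groupoid of trees with a marked branch isomorphic to $T$ and remainder isomorphic to $S$. It is the homotopy quotient of the set of nodes of $S$ by $\operatorname{Aut}T\times\operatorname{Aut}S$. By the Leibniz rule, for $S$ of root colour $v$,
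$$\langle X_v,T\triangleright S\rangle=w(T)\,\frac{\partial_{r(T)}F_S(0)}{|\operatorname{Aut}S|},$$
and this coefficient vanishes for other $S$. So the bilinear part of $\Delta(X_v)$ is $\sum_uX_u\otimes Z_u$, where $Z_u=\sum_{r(S)=v}\partial_uF_S(0)\,\delta_S/|\operatorname{Aut}S|$.

Condition (5) says that each $Z_u$ is a linear combination of the $X_{v,m}$. This follows from (a), and also from (c). By Theorem 2.3, each of them implies (b).

Assume (b). Taking homogeneous parts gives (c). In $\Delta(X_{r(\alpha)})$, the coefficient of the one-node tree $\alpha$ on the right is $f_\alpha(X)$, by the identity for $\Delta B_\alpha$. Hence $f_\alpha=\Phi_{r(\alpha),|\alpha|}$, and (a) follows from Lemma 3.3. ∎

Condition (c) is Foissy's notion of a Hopf system, for which the normalisation $f_\alpha(0)=1$ is no restriction [9]. By 3.3 and 3.5, classifying Faà di Bruno formulae in all right-linear bialgebras amounts to classifying closed systems.

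## 4. A local test for closed systems

**4.1 Content and classes.** The *content* of a tree is its multiset of generators. It defines a grading that refines every other. So a system is closed for some grading if and only if it is closed for the content grading.

Two colours are in the same *class* if they are equal or each is reachable from the other. A class is *recurrent* if its elements satisfy $u\leadsto u$. Any other class is a singleton.

We begin with the integration step. Relation (8) below is akin to the relations solved in the classification of deg1 pre-Lie algebras in [9].

**4.2 Lemma.** *Let $I'\subset I$. For $u\in I'$ let $h_u$ be a series in the variables of $I'$, with constant term $1$. Let $\mathcal F$ be a set of units such that*
$$\theta_u\phi\in Kh_u\quad\text{and}\quad\partial_u\phi\in\mathcal F\cup\{0\}\qquad(\phi\in\mathcal F,\ u\in I').$$
*Suppose that every variable of $I'$ occurs in some member of $\mathcal F$. Then there is a chart on $I'$ with $h_u=1/\ell_u$, and each $\phi\in\mathcal F$ is a monomial of the chart times a series independent of the variables of $I'$.*

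*Proof.* Write $\theta_u\phi=c_u(\phi)h_u$, and let $\Lambda\subset K^{I'}$ be the span of the vectors $c(\phi)$. Given $u$, choose $\phi$ with $c_u(\phi)\neq0$. Then $h_u\sim\partial_u\phi/\phi$, so
$$\theta_vh_u=b_{vu}h_v,\qquad\text{where}\quad(b_{vu})_{v\in I'}=c(\partial_u\phi)-c(\phi)\in\Lambda.$$
The identity $\partial_v\theta_u\phi=\partial_u\theta_v\phi$, valid for every $\phi\in\mathcal F$, now gives
$$c_u\,b_{vu}=c_v\,b_{uv}\qquad\text{for all }c\in\Lambda.\tag{8}$$

The coordinate functionals $c\mapsto c_u$ are nonzero on $\Lambda$. Take as blocks their classes under proportionality. For $u\in J$ we can then write $c_u=\tau_un_J(c)$, with $\tau_u\neq0$ and $n_J$ a nonzero functional on $\Lambda$.

If $u$ and $v$ lie in different blocks, (8) gives $b_{vu}=0$. If both lie in $J$, then $b_{vu}=-\tau_v\kappa_u$, where $-\kappa_u$ is the value of $n_J$ on the vector $(b_{vu})_v$. In this case (8) gives $\kappa_u=\kappa_v$, and we call the common value $\kappa_J$.

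The series $h_u$ with $u\in J$ thus have the same logarithmic derivatives and the same constant term, so they all equal one series $h_J$. We get $\partial_v(1/h_J)=\kappa_J\tau_v$ for $v\in J$, and $\partial_v(1/h_J)=0$ otherwise. Hence $1/h_J=\ell_J$.

Finally, put $n_J=n_J(c(\phi))$. By (4), $\phi/E^n$ is killed by every $\partial_u$ with $u\in I'$. ∎

**4.3 Theorem.** *A system is closed for the content grading if and only if the following conditions hold.*

**(C1)** *Every factor is a unit.*

**(C2)** *If the factors $\phi,\psi$ at two different nodes of a live tree both depend on $x_u$, then $\theta_u\phi\sim\theta_u\psi$.*

**(C3)** *For each recurrent class $C$ there are units $h_u$ $(u\in C)$, and a unit $\rho_\phi$ for each factor $\phi$, such that $\theta_u\phi\in K\rho_\phi h_u$ for all $u\in C$. Moreover $\rho_\phi=1$ when the colour of $\phi$ lies in $C$.*

*Proof.* Let $u,u'$ belong to a recurrent class $C$. The last step of a cycle through $u'$ provides a factor with colour in $C$ that depends on $x_{u'}$. By (T3) we can fix a live tree $T_{uu'}$ with root colour $u$ and a marked node carrying such a factor.

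*Necessity.* By (T3) each factor divides some $F_T$, which gives (C1). For (C2), graft a single node of colour $u$ at either of the two nodes and compare the results using (T2).

For (C3), let $\phi,\psi$ have colours in $C$ and depend on $x_u$, where $u\in C$. Place them in live trees $S,T$ with root colour $u$. Grafting $T$ at $\phi$, or $S$ at $\psi$, produces two trees with the same root colour and content. Hence $\theta_u\phi\sim\theta_u\psi$, and we let $h_u$ be this unit.

Now let $\phi$ be any factor depending on $x_u$ and $x_{u'}$, with $u,u'\in C$, and place it in a live tree. Graft $T_{uu'}$ at $\phi$, and then $T_{u'u}$ at the marked node. Compare with the tree obtained by grafting in the opposite order. This gives $\theta_u\phi\cdot h_{u'}\sim\theta_{u'}\phi\cdot h_u$. So the nonzero series among the $\theta_u\phi/h_u$ are proportional, and they define $\rho_\phi$. If there are none, take $\rho_\phi=1$.

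*Sufficiency.* Let $T,T'$ be live trees with the same root colour $v$ and the same content. By (C1), $F_T$ and $F_{T'}$ are units. We prove $F_T\sim F_{T'}$ by induction on the number of nodes.

Among the classes represented by the nodes, choose a class $C$ from which none of the others is reachable. Call a node with colour in $C$ a $C$-node. The children of $C$-nodes are $C$-nodes. Let $N_u$ be the number of nodes of colour $u\in C$, and let $f$ be the product of the $f_\alpha$ over the $C$-nodes.

If $v\in C$, then all nodes are $C$-nodes. Either there is a single node, or $C$ is recurrent and (C3) gives $F_T\sim fh_v^{-1}\prod_uh_u^{N_u}$. The same holds for $T'$.

Otherwise, deleting the $C$-nodes leaves live trees $T_0,T_0'$, and $F_{T_0}\sim F_{T_0'}$ by induction. There are two cases.

*Case 1: $C$ is recurrent.* Let $\phi$ be a factor depending on $x_u$, with $u\in C$. Graft $T_{uu'}$ at $\phi$ and apply (C2) to that node and the marked node. This gives $\theta_{u'}(\partial_u\phi)\in Kh_{u'}$ for all $u'\in C$. Consequently, for $k\neq0$ supported in $C$,
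$$\partial^k\phi\in K\phi\,\rho_\phi\prod_uh_u^{k_u}.$$

Suppose that the factors $\phi,\psi$ at two different nodes of $T_0$ both involve variables of $C$, and that $\psi$ depends on $x_u$, $u\in C$. Grafting $T_{uu'}$ at $\psi$ and applying (C2) gives $\theta_{u'}\phi\in Kh_{u'}$ for all $u'\in C$. Thus $\rho_\phi\sim1$.

Accordingly, put $\rho=\rho_\phi$ if exactly one factor $\phi$ of $T_0$ involves variables of $C$, and $\rho=1$ if several do. In both situations,
$$F_T\sim F_{T_0}\,f\rho\prod_uh_u^{N_u},\qquad\theta_uF_{T_0}\in K\rho h_u\quad(u\in C).$$
In the first situation, some $\theta_uF_{T_0}$ with $u\in C$ is nonzero. Define $\rho'$ from $T_0'$ in the same way. Since $\theta_uF_{T_0}=\theta_uF_{T_0'}$, we get $\rho\sim\rho'$, and hence $F_T\sim F_{T'}$.

*Case 2: $C=\{u\}$ is not recurrent.* The $N=N_u$ nodes of colour $u$ are leaves. Call a node of $T_0$ or $T_0'$ *active* if its factor depends on $x_u$.

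If $T_0$ has exactly one active node, then $F_T=f\,\partial_u^NF_{T_0}$. If it has several, let $h$ be $\theta_u$ of the factor at one of them. Graft leaves of colour $u$ at one active node and compare it with another by (C2). This shows that $\partial_u^k\phi\in Kh^k\phi$ for every factor $\phi$ of $T_0$ and every $k$. Therefore
$$F_T\sim fh^NF_{T_0},\qquad f\,\partial_u^NF_{T_0}\in KF_T.$$
The same statements hold for $T'$, with a unit $h'$ in place of $h$. They give $F_T\sim F_{T'}$ as soon as one of $T_0,T_0'$ has exactly one active node.

It remains to show that $h\sim h'$ when both have several. Identify the nodes of $T_0$ and $T_0'$ by a bijection preserving decorations. In $T_0$ choose active nodes $i,j$ with $i$ outside the branch at $j$, and choose $i',j'$ likewise in $T_0'$. Write $f_j,f_{j'}$ for the series of their generators; both depend on $x_u$. Deleting the descendants of $j$ in $T_0$ and comparing with $i$ gives $\theta_uf_j\sim h$. Similarly $\theta_uf_{j'}\sim h'$.

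If $j$ lies outside the branch at $j'$ in $T_0$, delete the descendants of $j'$ in $T_0$ and compare with $j$. This gives $\theta_uf_{j'}\sim h$.

If $j$ lies in that branch, its colour equals that of $j'$ or is reachable from it. By (T1) and (T3), we can replace the branch at $j'$ in $T_0'$ by a live tree having $f_j$ at a leaf. Comparison with $i'$ gives $\theta_uf_j\sim h'$.

Either way $h\sim h'$, which completes the proof. ∎

Condition (C2) can be solved explicitly.

**4.4 Corollary.** *Assume (C1). Then (C2) holds if and only if any two factors at different nodes of a live tree have the form $E^n\phi_0$ and $E^{n'}\psi_0$, for one chart on the variables they share, with $\phi_0,\psi_0$ independent of those variables.*

*Proof.* Such factors satisfy (C2) by (4). Conversely, assume (C2), and let $I'$ be the set of variables shared by $\phi$ and $\psi$. For $u\in I'$ choose $h_u\sim\theta_u\phi\sim\theta_u\psi$ with constant term $1$. It involves only shared variables.

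By grafting leaves, any nonzero derivative of $\phi$ can be made to occur together with $\psi$, and vice versa. So Lemma 4.2 applies to the set of nonzero derivatives of $\phi$ and $\psi$ in the variables of $I'$. ∎

## 5. The classification of Faà di Bruno formulae

We return to an arbitrary grading by $M$. Let $M'\subset M$ be the subgroup generated by the degrees of the generators. Given a chart on $I$, we consider two types of family $\Phi_{v,m}$.

**Charge type.** There is a homomorphism $m\mapsto Q^m$ from $M'$ to the group of monomials, and $\Phi_{v,m}=\ell_vQ^m$.

**Cyclic type.** All $\kappa_J$ are nonzero. There are a subgroup $H\subset M$ and an injection $p$ from the set of blocks to $M/H$ such that
$$\Phi_{v,m}=\begin{cases}\ell_J&\text{if }p([v])+m=p(J),\\1&\text{if }p([v])+m\text{ is not in the image of }p.\end{cases}$$

A system is of one of these types if $f_\alpha=\Phi_{r(\alpha),|\alpha|}$ for all $\alpha$.

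**5.1 Proposition.** *Systems of either type are closed, with $F_T\sim\Phi_{v,|T|}$ for every live tree of root colour $v$. Every irreducible closed system is of one of the two types, and it is of charge type if some $f_\alpha$ is not affine.*

*Proof.* Suppose the $f_\alpha$ are monomials of a chart, and put $q_\alpha=f_\alpha/\ell_{r(\alpha)}$. By (4), a live tree with root colour $v$ and nodes $\alpha_i$ has
$$F_T\sim\ell_v\prod_iq_{\alpha_i}.\tag{9}$$
For the charge type this is $\ell_vQ^{|T|}$. For the cyclic type, live trees are chains and $F_T\sim f_\alpha$, where $\alpha$ is the last node. Adding degrees along the chain gives $p([v])+|T|=p([r(\alpha)])+|\alpha|$, so again $F_T\sim\Phi_{v,|T|}$.

Now let the system be irreducible and closed. By (C1) and (C3), Lemma 4.2 applies to the set of all factors, with $I'=I$. So the $f_\alpha$ are monomials of one chart, and (9) holds.

*Suppose some $f_\sigma$ is not affine,* say $\partial_u\partial_{u'}f_\sigma\neq0$. We claim that, for every colour $v$ and every finite list of generators, there is a live tree with root colour $v$ having distinct non-root leaves decorated by that list.

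Indeed, by (T3) there is a live tree with root colour $v$ containing the factor $\partial_u\partial_{u'}f_\sigma$. Replace one of the two branches above that node by a live tree with the first generator at a leaf. Replace the other by a live tree containing the rest of the list, which exists by induction.

Consider any relation $\sum_i|\alpha_i|=\sum_j|\beta_j|$, and take a live tree having all the $\alpha_i$ and $\beta_j$ at distinct non-root leaves. Deleting the $\beta_j$, or deleting the $\alpha_i$, gives two live trees with the same root colour and degree. By (9), $\prod q_{\alpha_i}=\prod q_{\beta_j}$. Hence $|\alpha|\mapsto q_\alpha$ extends to a homomorphism on $M'$, and the system is of charge type.

*Suppose all $f_\alpha$ are affine.* If $f_\alpha$ depends on $x_u$, then $\partial_uf_\alpha\sim f_\alpha/\ell_u$ is constant, so $f_\alpha=\ell_u$. Every block arises in this way, so all $\kappa_J$ are nonzero. Put $t(\alpha)=J$ if $f_\alpha=\ell_J$, and $t(\alpha)=\infty$ if $f_\alpha=1$.

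Live trees are chains. A chain whose last node has $t=J$ can be continued by any live chain with root colour in $J$.

Fix a colour $o$. Let $M_t$ be the set of degrees of the live chains with root colour $o$ whose last node has value $t$. These sets are pairwise disjoint because the system is closed, and $M_J\neq\emptyset$ for every block by irreducibility. Concatenation gives $M_{[o]}+M_t\subset M_t$. Therefore $H=M_{[o]}-M_{[o]}$ is a subgroup containing $M_{[o]}$, and the sets $M_t+H$ are still pairwise disjoint.

For a block $J$, choose a live chain with root colour in $J$ whose last node has $t=[o]$, and let $d$ be its degree. Then $M_J+d\subset H$, so $M_J$ lies in a single coset $p(J)$. The map $p$ is injective. Finally $M_{[r(\alpha)]}+|\alpha|\subset M_{t(\alpha)}$ for every generator, and this is the rule defining the cyclic type. ∎

Call Green functions satisfying (5) *irreducible* if any colour can be reached from any colour by a nonempty sequence of steps $v\to u$, each with $a_u(v,m)\neq0$ for some $(v,m)\in A$. By (6), this says that the system of left factors is irreducible. We can now assemble the main theorem.

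**5.2 Theorem.** *Let $(X_v)_{v\in I}$ be Green functions in a right-linear bialgebra, graded by any abelian group.*

(i) *They satisfy a Faà di Bruno formula if and only if they satisfy the first-order condition (5).*

(ii) *If they do and are irreducible, the left factors are of charge type or of cyclic type. Unless all left factors are affine, the formula reads*
$$\Delta(X_v)=X_v\otimes1+\sum_m\ell_v(X)\,Q^m(X)\otimes X_{v,m}.$$

(iii) *Every system of either type occurs among the left factors of a Faà di Bruno formula for decorated trees, with its given degrees.*

(iv) *An arbitrary system occurs among the left factors of a Faà di Bruno formula, for some grading, if and only if it satisfies (C1), (C2) and (C3).*

*Proof.* Part (i) is Theorem 2.3. Part (ii) follows from 3.3 and 5.1, and part (iii) from 5.1 and 3.5. For (iv), a system occurring among the left factors is closed by 3.3, and a closed system occurs by 3.5. Now apply Theorem 4.3. ∎

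The first consequence is a converse to (1).

**5.3 Corollary.** *Suppose that $I$ is finite, and that an irreducible Faà di Bruno formula has polynomial left factors. Then the series $G_J=\ell_J(X)$ satisfy*
$$\Delta(G_J)=\sum_kG^k\otimes g_{k,J},$$
*with natural multi-exponents $k$ and a decomposition $G_J=\sum_kg_{k,J}$.*

*Proof.* A monomial $E^n$ is a polynomial only if $\kappa_J\neq0$ and $n_J/\kappa_J\in\mathbb N$ whenever $n_J\neq0$. So each left factor is $\prod_J\ell_J^{k_J}$ with natural $k_J$. Multiply (2) by $\kappa_J\tau_v$, sum over $v\in J$, and collect terms by exponent. The remaining term $G_J\otimes1$ contributes the constant $1$ to $g_{\mathbf e_J,J}$. ∎

**5.4 Corollary.** *In a formula of charge type, every monomial $Z=E^n(X)$, with homogeneous parts $Z_m$, satisfies*
$$\Delta(Z)=\sum_mZ\,Q^m(X)\otimes Z_m.$$

*Proof.* The map $\pi(Z)=\sum_mQ^m(X)\otimes Z_m$ is a continuous algebra homomorphism on series in the $X_{v,m}$. Evaluating everything at $X$, formula (2) gives $\Delta(z_J)=z_J\otimes1+(\ell_J\otimes1)\pi(z_J)$. Hence $\Delta(\lambda_J)=\lambda_J\otimes1+\pi(\lambda_J)$, whether or not $\kappa_J$ vanishes. Take linear combinations and exponentiate. ∎

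We end the section by locating the exact limit of the monomial form.

**5.5 Theorem.** *Let $\leadsto$ be a transitive relation on $I$. The following are equivalent:*

(a) *in every closed system with reachability relation $\leadsto$, the $f_\alpha$ are monomials of one chart;*

(b) *the relation is symmetric.*

*Proof.* If the relation is symmetric, the system is a disjoint union of irreducible systems and of isolated colours whose generators have $f_\alpha=1$. Apply Proposition 5.1 to each irreducible piece.

Suppose instead that $v_0\leadsto u_0$ but not $u_0\leadsto v_0$. Take a generator with $f=1$ for each colour, and a generator of colour $v$ with $f=1+x_u$ for each pair $v\leadsto u$. Add one generator $\sigma$ of colour $v_0$ with
$$f_\sigma=1+x_{u_0}+\tfrac12x_{u_0}^2.$$
This is not a monomial of any chart, since a quadratic monomial in one variable is a square.

Every factor other than $f_\sigma$ is a constant or some $1+x_u$, so (C1) holds. Condition (C3) holds with $h_u=1/(1+x_u)$, because $f_\sigma$ involves a single variable and $v_0$ is not in the class of $u_0$.

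Condition (C2) could fail only at a leaf decorated by $\sigma$. No ancestor of such a leaf is decorated by $\sigma$, since $v_0\neq u_0$ and $v_0$ is not reachable from $u_0$. So the tree is a chain, and all its other factors are constant. By Theorem 4.3 the system is closed for the content grading. ∎

Reducible systems can even contain free functions. Take a generator of colour $u$ with $f=1$, and a generator of colour $v\neq u$ whose series in $x_u$ is arbitrary, with constant term $1$ and all coefficients nonzero. Each content is carried by at most one live tree, so this system is closed.

## 6. Examples

**6.1 Counting places.** In the next two examples the objects form a groupoid with finite automorphism groups, and so do the colours. The weight of $T$ is $w(T)=|\operatorname{Aut}r(T)|/|\operatorname{Aut}T|$. An object $S$ has $n_u(S)$ places of colour $u$, and insertion preserves the colour of $S$.

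An insertion of $T$, of colour $u$, is given by a place of $S$ together with an isomorphism of that place with $r(T)$. The groupoid of objects with a marked piece $T$ and remainder $S$ is the homotopy quotient of this set of choices by $\operatorname{Aut}T\times\operatorname{Aut}S$. So, for $S$ of colour $v$,
$$\langle X_v,T\triangleright S\rangle=|\operatorname{Aut}v|\,\frac{n_u(S)\,|\operatorname{Aut}u|}{|\operatorname{Aut}T|\,|\operatorname{Aut}S|}=n_u(S)\,w(T)\,w(S).$$
Thus (5) holds as soon as the numbers $n_u(S)$ are determined by the colour and degree of $S$.

**6.2 $P$-trees and operads.** In the bialgebra of $P$-trees, write the group-like variable of each trivial tree as $1$ plus a new variable, and complete. The result is right-linear, and $X_v=G_v-1$.

The places are the leaves in the operadic sense, and the degree is the leaf profile minus the root colour. Grafting uses up one leaf. Hence Theorem 2.4 applies with singleton blocks, $\tau=\kappa=1$ and $n(v,m)=m+\mathbf e_v$, and it gives (1).

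The same argument applies to the incidence bialgebra of a locally finite symmetric operad. The identity operations replace the trivial trees, and the inputs replace the leaves. This gives the formula of Kock and Weber [11] for such operads.

**6.3 Feynman graphs.** Consider a theory with finitely many vertex types $v$, of valence at least three, and line types $e$. Its Connes–Kreimer Hopf algebra [4, 14] is generated by the connected 1PI graphs, with at least one loop, whose residue is a vertex type or a line type. It is right-linear. The colour of a graph is its residue, and its places are its vertices and internal lines.

Let the degree $m(\Gamma)$ be the vector counting the vertices of each type, minus $\mathbf e_v$ if the residue is a vertex type $v$. Write $N_e(r)$ for the number of legs of type $e$ of a residue $r$. For a graph with residue $r$, counting half-edges gives
$$2n_e=\sum_vN_e(v)\,n_v-N_e(r).\tag{10}$$
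So all the numbers of places are determined by residue and degree.

An insertion uses up a vertex, but doubles a line. Theorem 2.4 therefore applies with singleton blocks, $\tau=1$, $\kappa_v=1$ and $\kappa_e=-1$. Put
$$G_v=1+X_v,\qquad G_e=1-X_e,\qquad Y_v=G_v\prod_eG_e^{-N_e(v)/2}.$$
By (10), the left factor is
$$\prod_vG_v^{n_v}\prod_eG_e^{-n_e}=G_r\,Y^m.$$
The formula is of charge type, and Corollary 5.4 gives
$$\Delta(Y_v)=\sum_mY_v\,Y^m\otimes(Y_v)_m.$$
This is van Suijlekom's formula [14, Proposition 12]. It and (1) are thus cases of one theorem, with the lines accounted for by the value $\kappa=-1$.

**6.4 The smallest grading of a theory.** Foissy [9] lifts the Dyson–Schwinger equations of a theory to decorated trees. There is one generator for each primitive graph $\gamma$, with $f_\gamma=\ell_{r(\gamma)}Y^{m(\gamma)}$, where we now regard $Y_v$ as a series in the variables $x$. He considers gradings $|\gamma|=C\,m(\gamma)$ given by a rational matrix $C$, and shows that the system is Hopf if the rank of $C$ is the number $s$ of vertex types. He proves that this rank is necessary for QED, $\varphi^3$ and QCD, and conjectures that it is necessary for every theory with enough primitive graphs.

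The following hypotheses suffice: *the system is irreducible, some $f_\gamma$ is not affine, and the vectors $m(\gamma)$ span $\mathbb Q^s$.*

Indeed, suppose the system is Hopf. By 3.5 and 5.1 it is of charge type. The forms $\ell_u$ of the resulting chart are the given ones, because $1/\ell_u\sim\theta_uf_\gamma$ whenever $f_\gamma$ depends on $x_u$. Hence $Y^m=Q^{Cm}$ on the lattice generated by the $m(\gamma)$. The $Y_v$ are multiplicatively independent, as one sees by setting every $x_e$ to zero. So $C$ is injective on this lattice, and has rank $s$.

## References

[1] C. Bergbauer and D. Kreimer, *Hopf algebras in renormalization theory: locality and Dyson–Schwinger equations from Hochschild cohomology*, arXiv:hep-th/0506190.

[2] J. C. Butcher, *An algebraic theory of integration methods*, Math. Comp. 26 (1972), 79–106.

[3] A. Connes and D. Kreimer, *Hopf algebras, renormalization and noncommutative geometry*, Comm. Math. Phys. 199 (1998), 203–242.

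[4] A. Connes and D. Kreimer, *Renormalization in quantum field theory and the Riemann–Hilbert problem I*, Comm. Math. Phys. 210 (2000), 249–273.

[5] W. T. Dugan, L. Foissy and K. Yeats, *Sequences of trees and higher-order renormalization group equations*, arXiv:2209.06576.

[6] L. Foissy, *Faà di Bruno subalgebras of the Hopf algebra of planar trees from combinatorial Dyson–Schwinger equations*, arXiv:0707.1204.

[7] L. Foissy, *Systems of Dyson–Schwinger equations*, arXiv:0909.0358.

[8] L. Foissy, *General Dyson–Schwinger equations and systems*, arXiv:1112.2606.

[9] L. Foissy, *Multigraded Dyson–Schwinger systems*, arXiv:1511.06859.

[10] I. Gálvez-Carrillo, J. Kock and A. Tonks, *Groupoids and Faà di Bruno formulae for Green functions in bialgebras of trees*, arXiv:1207.6404.

[11] J. Kock and M. Weber, *Faà di Bruno for operads and internal algebras*, arXiv:1609.03276.

[12] J.-L. Loday and M. Ronco, *Combinatorial Hopf algebras*, arXiv:0810.0435.

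[13] J.-M. Oudom and D. Guin, *On the Lie enveloping algebra of a pre-Lie algebra*, J. K-Theory 2 (2008), 147–167.

[14] W. D. van Suijlekom, *The structure of renormalization Hopf algebras for gauge theories I: representing Feynman graphs on BV-algebras*, Comm. Math. Phys. 290 (2009), 291–319.
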